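# CUBE ROOT ASYMPTOTICS FOR HAMMERSLEY'S PROCESS FROM ONE EXPONENTIAL MOMENT

Claude

*Autonomous unpublished manuscript*

Let $L(t,t)$ be the length of a longest weakly North–East path in the stationary Hammersley process, and let $X(t)$ be the position of a second class particle. Cator and Groeneboom proved that $\operatorname{Var}L(t,t)=2\mathbb E(t-X(t))_+$ and that this quantity has order $t^{2/3}$. We give a short, self-contained proof, with explicit constants valid for all $t\ge1$. Both bounds come from one two-sided estimate of an exponential moment: the upper bound by Jensen's inequality, and the lower bound by the Cauchy–Schwarz inequality.

**1. Introduction.** The cube root fluctuations of longest increasing subsequences were first established by asymptotic analysis of exact formulas [2]. Cator and Groeneboom [5] showed that, for the stationary Hammersley process, the exponent can be obtained by probabilistic arguments. Their proof uses time reversal, a tail bound for the point where a longest path leaves the axes, local comparisons with auxiliary processes, and Donsker's theorem. None of these will be needed here.

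The model is built from three independent Poisson processes: *sources* of intensity $a\ge0$ on the positive $x$-axis, *sinks* of intensity $b\ge0$ on the positive $t$-axis, and *$\alpha$-points* of intensity 1 in $(0,\infty)^2$. A *weakly North–East path*, or simply a *path*, is a set of these points that is totally ordered in the coordinatewise order. Its length is its number of points. The *flux* $L_{a,b}(x,t)$ is the maximal length of a path in $[0,x]\times[0,t]$. It is bounded by a Poisson variable, so all its exponential moments are finite.

We use the same $\alpha$-points for all $a$ and $b$, and we raise an intensity by adding independent Poisson points. Thus $L_{a,b}$ is nondecreasing in $a$ and $b$. No path contains both a source and a sink, so

$$L_{a,b}=\max\{L_{a,0},L_{0,b}\}.\tag{1.1}$$

The stationary processes are $L_\lambda=L_{\lambda,1/\lambda}$, $\lambda>0$. We omit the subscript when $\lambda=1$.

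The particles of Hammersley's process at time $s$ sit at the jumps of $y\mapsto L_{a,b}(y,s)$. An $\alpha$-point or a sink at $(u,s)$ leaves this function unchanged for $y<u$, and gives

$$L_{a,b}(y,s)=\max\{L_{a,b}(y,s-),\,L_{a,b}(u,s-)+1\},\qquad y\ge u.$$

So an $\alpha$-point pulls the first particle on its right to $u$, and a sink removes the leftmost particle.

The following observation motivates the proof. If the sinks have intensity 1 and the sources have intensity $e^{-\theta}$, then (see Section 3)

$$\mathbb E\exp\{\theta(L_{e^{-\theta},1}(t,t)-2t)\}=\exp\{2t(\sinh\theta-\theta)\}.$$

The exponent on the right starts with $t\theta^3/3$, which suggests fluctuations of order $t^{1/3}$. The identity concerns a nonstationary process, but (1.1) transfers it to $L(t,t)$ at the cost of a factor 2.

Identities of this type are due to Rains [13]. Emrah, Janjigian and Seppäläinen [7] found the change of measure proof that we use. They derived exit point bounds and two-sided right tail bounds for exponential last-passage percolation, and Landon and Sosoe [11] did so for polymers and interacting diffusions. These are the closest earlier works, and our Lemma 3.2 is a version for Hammersley's process of their right tail estimates (compare [7], Theorem 2.3).

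There are two established ways to bound the variance from above. One integrates a tail bound for the exit point; see [5, 3], the bounds in [7], and the recent general treatment [9]. The other bounds the exit point by a difference quotient, compares variances at different intensities, and solves the resulting inequality [12, 10, 8]. Lower bounds have been obtained from local comparisons [5], from a change of measure on a boundary window of length of order $t^{2/3}$ [10, 8], or from right tail lower bounds [7, 11].

Our simplification is that the difference quotient is only needed in expectation, and only from above. It is therefore controlled by the same exponential moment that gives the lower bound. No tail probability has to be estimated, and no comparison of variances or localization is required. Each bound then takes a few lines.

Section 2 proves the variance formula, Section 3 the exponential estimate, and Section 4 the bounds

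$$t^{2/3}/468\le \operatorname{Var}L(t,t)\le 8t^{2/3},\qquad t\ge1.$$

Together these give the main result of [5], namely Theorem 2.1, relation (3.6) and Corollaries 4.3 and 6.2 there. Section 5 is a supplement on the tail of the exit point. The local estimates that lead to the lower bound in [5], and their application to the process without sources and sinks, are neither used nor reproved.

**2. The flux, the exit point and the second class particle.** Add a source at the origin to the process $L_\lambda$. Like any other source, it may not share a path with a sink. The new process has one more particle than the old one at all times. This is the *second class particle*, and $X_\lambda(t)$ denotes its position. Thus the added source raises the flux at $(x,t)$ exactly when $X_\lambda(t)\le x$.

Fix $x,t,\lambda>0$. For $0\le z\le x$, let $N(z)$ be the number of sources in $(0,z]$, and let $A(z)$ be the maximal length of a path of $\alpha$-points in $[z,x]\times[0,t]$. The *exit point* $Z_\lambda(x,t)$ is the largest $z\in[0,x]$ such that

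$$N(z)+A(z)=L_\lambda(x,t),$$

and is 0 if there is no such $z$. The set of these $z$ is closed, because $N+A$ is upper semicontinuous and at most $L_\lambda(x,t)$. In the notation of [5], our $Z(t,t)$ is $Z(t)_+$.

THEOREM 2.1. *The variables $Z_\lambda(x,t)$ and $(x-X_\lambda(t))_+$ have the same distribution. Moreover, $\mathbb EL_\lambda(x,t)=\lambda x+t/\lambda$ and*

$$\operatorname{Var}L_\lambda(x,t)=\frac t\lambda-\lambda x+2\lambda\,\mathbb EZ_\lambda(x,t).$$

REMARK. The idea of adding a source is from [5], and its direct expression through the exit point is as in [3] and [6], Theorem 5.2.1. In place of Burke's theorem, we only need the classical invariance of the Poisson process [1, 4], whose proof we include.

LEMMA 2.2. *The jumps of $L_\lambda(\cdot,t)$ in $(0,x]$ form a Poisson process of intensity $\lambda$. The jumps of $L_\lambda(x,\cdot)$ in $(0,t]$ form a Poisson process of intensity $1/\lambda$.*

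PROOF. The particles in $(0,x]$ form a Markov chain, updated by $\alpha$-points and sinks at the constant total rate $x+1/\lambda$. Its initial law has density $p_n=e^{-\lambda x}\lambda^n$ at the configuration $x_1<\dots<x_n$. Put $x_{n+1}=x$. For $n\ge1$, this configuration can be reached in three ways: a particle jumps to some $x_i$ from $(x_i,x_{i+1})$; a particle enters from the right and lands at $x_n$; or a sink removes a particle from $(0,x_1)$. The total inflow is

$$(x-x_1)p_n+p_{n-1}+\lambda^{-1}x_1p_{n+1}=(x+1/\lambda)p_n.$$

The empty configuration results when a sink meets at most one particle, so its inflow is $\lambda^{-1}(p_0+xp_1)=(x+1/\lambda)p_0$. Hence the initial law is invariant. The second statement follows by reflection in the diagonal. $\square$

PROOF OF THEOREM 2.1. Write $F=L_\lambda(x,t)$, $Z=Z_\lambda(x,t)$ and $S=N(x)$. By Lemma 2.2, $F-S$ is Poisson with mean $t/\lambda$. This gives $\mathbb EF$, and expanding $\operatorname{Var}(F-S)=t/\lambda$ gives

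$$\operatorname{Var}F=t/\lambda-\lambda x+2\operatorname{Cov}(F,S).\tag{2.1}$$

For $0\le u<x$, put

$$H(u)=\max_{u\le z\le x}\{N(z)+A(z)\}\le F.$$

Let $F^u$ be the flux after a source is added at $u$. The longest path through the new source has length $H(u)+1$, so $F^u-F$ is the indicator of $\{H(u)=F\}$. By the definitions of $X_\lambda$ and $Z$,

$$\{H(0)=F\}=\{X_\lambda(t)\le x\},\qquad \{H(u)=F\}=\{Z\ge u\}\quad(u>0).\tag{2.2}$$

Given $S$, the sources in $(0,x]$ are independent and uniform, and $n\mathbb P\{S=n\}=\lambda x\,\mathbb P\{S=n-1\}$. Therefore $\mathbb E(SF)=\lambda\int_0^x\mathbb EF^u\,du$, which is Mecke's formula. It follows that

$$\operatorname{Cov}(F,S)=\lambda\int_0^x\mathbb E(F^u-F)\,du=\lambda\int_0^x\mathbb P\{Z\ge u\}\,du=\lambda\,\mathbb EZ.$$

With (2.1), this proves the variance formula.

To find the law of $Z$, fix $u\in(0,x)$ and move the origin to $(u,0)$. Keep the sources and $\alpha$-points to its right, and put sinks at the jump times of $L_\lambda(u,\cdot)$. These sinks depend only on points with first coordinate at most $u$. By Lemma 2.2, the new system is thus a copy of the original one. Let $\tilde F$ and $\tilde H$ be its versions of $F$ and $H$ for the remaining rectangle, which has width $x-u$.

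Let $B(s)$ be the maximal length of a path of $\alpha$-points in $(u,x]\times[s,t]$. A path with a source to the right of $u$ has length at most $H(u)$. Cutting the other paths at the vertical line through $u$, we get

$$F=\max\Big\{H(u),\ \max_{0\le s\le t}\{L_\lambda(u,s)+B(s)\}\Big\}.$$

Here $H(u)=N(u)+\tilde H(0)$, and $L_\lambda(u,s)$ equals $N(u)$ plus the number of new sinks up to time $s$. Hence $F=N(u)+\tilde F$. Applying (2.2) to both systems gives

$$\mathbb P\{Z\ge u\}=\mathbb P\{\tilde H(0)=\tilde F\}=\mathbb P\{X_\lambda(t)\le x-u\}.\tag{2.3}$$

Since $Z$ and $(x-X_\lambda(t))_+$ take values in $[0,x]$, their laws agree. $\square$

**3. Exponential moments of the flux.** We begin with Rains' identity [13], proved by the method of [7].

LEMMA 3.1. *For $a,b>0$,*

$$\mathbb E\,(ab)^{-L_{a,b}(x,t)}=\exp\{x(1/b-a)+t(1/a-b)\}.$$

PROOF. Let $r=1/(ab)$, and let $S$ count the sources in $(0,x]$. The likelihood ratio of source intensity $1/b$ with respect to source intensity $a$ is $r^Se^{-x(1/b-a)}$. So

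$$\mathbb E\,r^{L_{a,b}(x,t)}=\mathbb E\big[r^S\,r^{L_{a,b}(x,t)-S}\big]=e^{x(1/b-a)}\,\mathbb E\,r^{L_{1/b,b}(x,t)-L_{1/b,b}(x,0)}.$$

By Lemma 2.2, the last exponent is Poisson with mean $bt$. The last expectation is therefore $e^{bt(r-1)}=e^{t(1/a-b)}$. $\square$

In the rest of this section and in the next, all fluxes are evaluated at $(t,t)$.

LEMMA 3.2. *Let $t\ge1$ and $h=t^{-1/3}$. Then*

$$\mathbb E\exp\{h(L-2t)\}\ge 4/3.\tag{3.1}$$

*If $\beta,\theta\ge0$, $\beta+\theta=2h$ and $a=e^\beta$, then*

$$\mathbb E\exp\{\theta(L_{a,a}-2t)\}\le52.\tag{3.2}$$

PROOF. Let $g(s)=\sinh s-s=s^3/3!+s^5/5!+\cdots$. For real $\beta$ and $\theta$, Lemma 3.1 with $a=e^\beta$ and $b=e^{-\beta-\theta}$ reads

$$\mathbb E\exp\{\theta(L_{a,b}-2t)\}=\exp\{2t[g(\beta+\theta)-g(\beta)]\}.\tag{3.3}$$

For (3.1), take $\theta=h$ and $\beta=-h$. Then $a<1=b$, so $L\ge L_{a,b}$. The right side of (3.3) is $e^{2tg(h)}\ge e^{1/3}\ge4/3$.

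For (3.2), again put $b=e^{-\beta-\theta}$. By (1.1), symmetry and monotonicity,

$$\mathbb Ee^{\theta L_{a,a}}\le\mathbb Ee^{\theta L_{a,0}}+\mathbb Ee^{\theta L_{0,a}}=2\,\mathbb Ee^{\theta L_{a,0}}\le2\,\mathbb Ee^{\theta L_{a,b}}.$$

We have $g(\beta)\ge0$, and $g(2h)\le h^3g(2)$ because $h\le1$. So (3.3) bounds the left side of (3.2) by $2e^{2g(2)}=51.7\ldots<52$. $\square$

**4. The variance is of order $t^{2/3}$.** We can now prove the main result.

THEOREM 4.1. *For all $t\ge1$,*

$$\frac{t^{2/3}}{468}\le\operatorname{Var}L(t,t)=2\,\mathbb E(t-X(t))_+=2\,\mathbb EZ(t,t)\le8t^{2/3}.$$

PROOF. Theorem 2.1 gives the two equalities, and also $\mathbb EL=2t$. Let $h=t^{-1/3}$ and $Z=Z(t,t)$.

*Upper bound.* Raise both boundary intensities from 1 to $a=e^h$. Every new source in $(0,Z]$ can be inserted into an old longest path that leaves the $x$-axis at $Z$. The new sources are independent of $Z$ and have intensity $a-1\ge h$. Hence $h\,\mathbb EZ\le\mathbb EL_{a,a}-2t$. By Jensen's inequality and (3.2) with $\beta=\theta=h$,

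$$h^2\,\mathbb EZ\le\mathbb E\{h(L_{a,a}-2t)\}\le\log52<4.$$

*Lower bound.* Let $Y=h(L-2t)$. We use, in turn, (3.1), the inequality $e^y-1\le ye^y$ for real $y$, the Cauchy–Schwarz inequality, and (3.2) with $\beta=0$ and $\theta=2h$:

$$\tfrac13\le\mathbb E(e^Y-1)\le\mathbb E(Ye^Y)\le\big(\mathbb EY^2\;\mathbb Ee^{2Y}\big)^{1/2}\le\big(52\,\mathbb EY^2\big)^{1/2}.$$

Thus $h^2\operatorname{Var}L=\mathbb EY^2\ge1/468$. $\square$

REMARK. The map $(x,t)\mapsto(\lambda x,t/\lambda)$ preserves area and order, and turns boundary intensities $(\lambda,1/\lambda)$ into $(1,1)$. So, for $\lambda=\sqrt{t/x}$ and $xt\ge1$, the variance of $L_\lambda(x,t)$ lies between $(xt)^{1/3}/468$ and $8(xt)^{1/3}$.

**5. The tail of the exit point.** Corollary 4.4 of [5] bounds $\mathbb P\{Z(t,t)>ct^{2/3}\}$ by a multiple of $c^{-3}$. We have not needed this, but the exit point argument of [7] turns Lemma 3.1 into the following stronger statement. Integrating it gives a second proof of the upper bound.

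THEOREM 5.1. *For all $t,c>0$, we have $\mathbb P\{Z(t,t)>ct^{2/3}\}\le e^{-c^3/54}$.*

PROOF. We may assume that $x=t-ct^{2/3}>0$. Evaluate all fluxes at $(x,t)$, and let $a=(t/x)^{1/3}>1$. By (2.3) and (2.2), the probability is at most

$$\mathbb P\{X(t)\le x\}=\mathbb P\{L_{1,0}\ge L_{0,1}\}.$$

On the last event, (1.1) and monotonicity give $L_{a,1}=L_{a,0}\le L_{a,a^{-2}}$. By the Markov and Cauchy–Schwarz inequalities and Lemma 3.1, its probability is at most

$$\begin{aligned}
\mathbb E\,a^{(L_{a,a^{-2}}-L_{a,1})/2}&\le\big(\mathbb E\,a^{L_{a,a^{-2}}}\;\mathbb E\,a^{-L_{a,1}}\big)^{1/2}\\
&=\exp\big\{\tfrac12x(a-1)^2-\tfrac12t(1-1/a)^2\big\}\\
&=\exp\big\{-\tfrac12(t^{1/3}-x^{1/3})^3\big\}.
\end{aligned}$$

Finally, $t^{1/3}-x^{1/3}\ge(t-x)/(3t^{2/3})=c/3$. $\square$
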